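\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\Mbip}{M_{\mathrm{bip}}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\alt}{alt}
\title{Three-Step Extremizers at Every Edge Density}
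\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Day and Sarkar conjectured that, for every graph $H$ and every edge density $\beta$, the homomorphism density of $H$ is maximized by a member of an explicit one-parameter family of three-step threshold graphons. Zeng recently proved this to first order as $\beta\to0$. We prove the full conjecture, exactly and at every density, and we show that there are no other maximizers unless $H$ has maximum degree at most one. The proof rests on two exchanges of blocks in a threshold graphon. One of them uses a sharp monotonicity property of the probability that a random vertex set is independent.

We give three further results. First, the maximum number of copies of $H$ in a graph with $n$ vertices and $m$ edges is determined up to a factor $1+O_H(n/m)$. Second, we obtain the same precision for bipartite hosts, which settles a problem of Zeng on sharp constants whenever $m/n\to\infty$. Third, the three-step family has no proper closed subfamily that suffices for all $H$, and a second conjecture of Day and Sarkar, that the optimal parameter increases with $\beta$, is false.
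\end{abstract}

\section{Introduction}\label{secintro}

A basic question of extremal graph theory asks how many copies of a fixed graph $H$ can occur in a large graph of given edge density. Two constructions appear in the earliest answers: the quasi-clique, which is a clique together with isolated vertices, and its complement, the quasi-star. By a theorem of Alon \cite{Alon}, the quasi-clique is asymptotically optimal at every density when $H$ has a spanning subgraph made of disjoint edges and cycles. Ahlswede and Katona \cite{AK} showed that one of the two constructions is always optimal for the path on three vertices. The same dichotomy was proved for the path on five vertices by Nagy \cite{Nagy}, for stars by Kenyon, Radin, Ren, and Sadun \cite{KRRS} and Reiher and Wagner \cite{RW} (see also \cite{CM}), and very recently for all paths of odd order by Yang and Zeng \cite{YZ}.

Less is known for a general graph $H$. Janson, Oleszkiewicz, and Ruci\'nski \cite{JOR} found the order of magnitude of the maximum. Gerbner, Nagy, Patk\'os, and Vizer \cite{GNPV} proved that the quasi-clique is optimal when the density is close to $1$. Day and Sarkar \cite{DS} and, independently, Blekherman and Patel \cite{BP} found graphs for which neither construction is optimal. Blekherman and Patel also showed that one may always restrict attention to threshold graphs, which are the graphs built by repeatedly adding an isolated or a dominating vertex. Their theorem does not bound the number of alternations between the two kinds of vertices.

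We use the language of graph limits \cite{Lovasz}. A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and
\[
t(H,W)=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\dd x .
\]
Graphons with the same value of $t(F,\cdot)$ for all graphs $F$ are called \textit{weakly isomorphic}. Throughout, $h=|V(H)|\ge1$. For $0<\beta<1$ and $0\le q\le1$, put
\begin{equation}\label{eqparam}
y=q\sqrt\beta,\qquad r=1-\sqrt{1-\beta(1-q^2)},\qquad b=1-r-y .
\end{equation}
The \textit{three-step threshold graphon} $T_\beta(q)$ takes the value $1$ at $(x,x')$ if $\max\{x,x'\}\in[0,y]\cup[1-r,1]$, and the value $0$ otherwise. It consists of a clique of measure $y$, an independent set of measure $b$, and a dominating set of measure $r$, and its edge density is $\beta$. The choices $q=0$ and $q=1$ give the quasi-star and the quasi-clique. Sorting maps by the set of vertices sent to the independent part gives
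\begin{equation}\label{eqformula}
t(H,T_\beta(q))=\sum_{I}b^{|I|}\,r^{|N(I)|}\,(r+y)^{h-|I|-|N(I)|},
\end{equation}
where $I$ ranges over the independent sets of $H$ and $N(I)$ is the set of vertices with a neighbour in $I$. Define
\[
\cM_H(\beta)=\sup\{t(H,W)\mid t(K_2,W)\le\beta\},\qquad
\cM^T_H(\beta)=\max_{0\le q\le1}t(H,T_\beta(q)).
\]
We call $W$ a \textit{maximizer} for $H$ and $\beta$ if $t(K_2,W)\le\beta$ and $t(H,W)=\cM_H(\beta)$.

\begin{conjecture}[Day and Sarkar {\cite[Section 5]{DS}}]\label{conjDS}
For every graph $H$ and every $0<\beta<1$, one has $\cM_H(\beta)=\cM^T_H(\beta)$.
\end{conjecture}

Day and Sarkar also proposed the weaker statement that $\cM_H(\beta)=(1+o(1))\cM^T_H(\beta)$ as $\beta\to0$. This was proved by Zeng \cite[Theorem 1.2]{Zeng}, who also identified the leading term. Our main theorem proves Conjecture~\ref{conjDS} itself and describes all maximizers.

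\begin{theorem}\label{thmmain}
Let $H$ be a graph and let $0<\beta<1$.
\begin{enumerate}[(i)]
\item One has $\cM_H(\beta)=\cM^T_H(\beta)$.
\item If $H$ has a vertex of degree at least two, then every maximizer is weakly isomorphic to $T_\beta(q)$ for some $q\in[0,1]$.
\end{enumerate}
\end{theorem}

Thus $\cM_H(\beta)$ is the maximum of the explicit one-variable function \eqref{eqformula}. The hypothesis in (ii) is necessary, since otherwise $t(H,W)=t(K_2,W)^{|E(H)|}$ for every $W$. By compactness, (ii) also gives stability: graphs whose edge density tends to $\beta$ and whose $H$-density tends to $\cM_H(\beta)$ approach the set of optimal three-step graphons in cut distance. The family cannot be made smaller, because for each $\beta$ the optimal values of $q$, as $H$ varies, can be forced into any given subinterval of $[0,1]$ (Proposition~\ref{propminimal}). Day and Sarkar further conjectured that the optimal $q$ is an increasing function of $\beta$. We disprove this in Proposition~\ref{propnonmonotone}.

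We next consider finite graphs. Let $\hom(H,G)$ count the homomorphisms from $H$ to $G$, and let $\Emb(H,G)$ count the injective ones. A \textit{three-step graph} is obtained from a clique by adding isolated vertices and then dominating vertices. Threshold graphs asymptotically maximize $\hom(H,G)$ among graphs with at most $n$ vertices and $m$ edges; this was shown for $m=\omega(n^{3/2})$ in \cite{BP} and for sparser graphs in \cite[Theorem 1.4]{Zeng}. Since Theorem~\ref{thmmain} has no error term, it yields an explicit answer whenever $m/n\to\infty$.

\begin{theorem}\label{thmfinite}
For every graph $H$ there is a constant $C_H$ such that the following holds for all $1\le m\le\binom n2$. Every graph $G$ with at most $n$ vertices and at most $m$ edges satisfies
\[
\Emb(H,G)\le\hom(H,G)\le n^h\cM^T_H(2m/n^2),
\]
and some three-step graph $G$ with at most $n$ vertices and at most $m$ edges satisfies
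\[
\Emb(H,G)\ge(1-C_Hn/m)\,n^h\cM^T_H(2m/n^2).
\]
\end{theorem}

Our method also applies to bipartite hosts. Let $\Mbip(n,m,H)$ be the maximum of $\Emb(H,G)$ over bipartite graphs $G$ with exactly $n$ vertices and exactly $m$ edges. It was conjectured in \cite{GNPV} that a nearly complete bipartite graph is asymptotically optimal when $m/n\to\infty$. Zeng \cite[Theorem 1.7]{Zeng} disproved this, determined the order of magnitude of $\Mbip(n,m,H)$, and asked for the sharp constant \cite[Problem 7.1]{Zeng}.

For $x,p,p'\in[0,1]$, let $L(x,p,p')$ be the following bipartite graphon. Its sides have measures $x$ and $1-x$, a fraction $p$ of the first side and a fraction $p'$ of the second side are marked, and two points on opposite sides are adjacent exactly when at least one of them is marked. For $0<\beta\le1/2$, put
\[
\cM^L_H(\beta)=\max\{t(H,L(x,p,p'))\mid 2x(1-x)(p+p'-pp')=\beta\}.
\]
The constraint says that the edge density is $\beta$. Let $\tau(F)$ denote the vertex cover number of $F$. For a connected bipartite graph $F$ with nonempty colour classes $A,B$ and $\tau=\tau(F)$, define
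\[
Q_F(\theta)=\sum_{C}\theta^{|C\cap A|}(1-\theta)^{|C\cap B|},
\]
where $C$ ranges over the minimum vertex covers of $F$, and
\[
R_F(x,\theta)=x^{|A|-\tau}(1-x)^{|B|-\tau}Q_F(\theta)+x^{|B|-\tau}(1-x)^{|A|-\tau}Q_F(1-\theta),
\]
with $0^0=1$. For a bipartite graph $H$ without isolated vertices, let $C_L(H)$ be the maximum over $x,\theta\in[0,1]$ of $\prod_FR_F(x,\theta)$, where $F$ runs over the components of $H$.

\begin{theorem}\label{thmbip}
Let $H$ be a bipartite graph without isolated vertices.
\begin{enumerate}[(i)]
\item There is a constant $C_H$ such that, for all $1\le m\le n^2/4$,
\[
(1-C_Hn/m)\,n^h\cM^L_H(2m/n^2)\le\Mbip(n,m,H)\le n^h\cM^L_H(2m/n^2).
\]
\item If $m/n\to\infty$ and $m/n^2\to0$, then
\[
\Mbip(n,m,H)=(C_L(H)+o(1))\,m^{\tau(H)}n^{h-2\tau(H)}.
\]
\end{enumerate}
\end{theorem}

This gives the sharp constant and an extremal construction in the whole range of the conjecture from \cite{GNPV}. Theorems~\ref{thmfinite} and~\ref{thmbip} do not determine the leading constant when $m=O(n)$.

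\subsection{The block-exchange mechanism}

A threshold graphon with finitely many steps is described by a sequence of blocks, labelled $1$ for dominating points and $0$ for isolated points. The graphons $T_\beta(q)$ are those with pattern $101$, where blocks may be empty. A pattern is of this form precisely when it contains no four consecutive blocks $1010$ and does not begin with $010$. We exclude each of these two configurations by an exchange that preserves the edge density.

Four consecutive blocks $1010$ can be resized along a hyperbola. Along this curve $t(H,\cdot)$ is a Laurent polynomial with nonnegative coefficients, so it is largest at an endpoint, where a block disappears. The same resizing was used for the four outermost parts by Balogh, Grzesik, Lidick\'y, Molla, Mubayi, and Volec \cite{BGLMMV}, who maximized the sum of the densities of cliques and independent sets of a given size and checked convexity by differentiation. The positivity of the coefficients is what makes it work for every $H$.

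An initial segment $010$ is a quasi-star together with isolated points, and it can be deformed into either a quasi-clique or a larger quasi-star. For paths of odd order, Yang and Zeng \cite{YZ} analysed this deformation using Descartes' rule of signs. For general graphs we use the following inequality. If $\pi_F(p)$ is the probability that a $p$-random vertex set is independent in $F$, then $\log\pi_F(p)/\log(1-p^2)$ is nonincreasing in $p$. This is exactly the estimate needed to compare the three graphons for all $F$ at once.

Finally, to classify the maximizers, we show that each of them is a threshold limit. For this we add a gain term to the compression argument of Blekherman and Patel \cite{BP}.

\medskip

Section~\ref{secprelim} contains the facts about threshold limits and compressions that we need. The two exchanges are established in Section~\ref{secexchange}. Theorems~\ref{thmmain}, \ref{thmfinite}, and~\ref{thmbip} are proved in Sections~\ref{secmain}, \ref{secfinite}, and~\ref{secbip}, respectively. Examples and open problems appear in Section~\ref{secexamples}.

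\section{Preliminaries}\label{secprelim}

\subsection{Basic notation}

We write $N(v)$ for the neighbourhood of a vertex, $N[v]=N(v)\cup\{v\}$, and $(n)_k=n(n-1)\cdots(n-k+1)$. Null sets are ignored. We allow graphons on other standard probability spaces, since each of them is weakly isomorphic to a graphon on $[0,1]$. A graph $G$ on $n$ vertices has an associated step graphon $W_G$, with $t(F,W_G)=\hom(F,G)/n^{|V(F)|}$. A sequence of graphs or graphons \textit{converges} to $W$ if all homomorphism densities converge to those of $W$.

We use two standard results from \cite{Lovasz,LS}. The first is compactness: every sequence of graphons has a convergent subsequence. The second concerns the random graph $G(n,W)$, in which $x_1,\dots,x_n$ are independent uniform points and each pair $ij$ is independently an edge with probability $W(x_i,x_j)$. Almost surely, $G(n,W)$ converges to $W$.

\begin{lemma}\label{lemexist}
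If $H$ has an edge and $0<\beta<1$, then a maximizer exists, and every maximizer has edge density exactly $\beta$.
\end{lemma}

\begin{proof}
Existence follows from compactness. If $t(K_2,W)<\beta$, then $W'=W+\eps(1-W)$ has edge density at most $\beta$ for small $\eps>0$. The graphon $W'$ is everywhere positive, is at least $W$, and exceeds $W$ on a set of positive measure. Hence $t(H,W')>t(H,W)$.
\end{proof}

Disjoint unions of cliques are handled by a well-known spectral argument.

\begin{lemma}\label{lemcliques}
Suppose that every component of $H$ is complete and that some component has at least three vertices. Then every maximizer is weakly isomorphic to $T_\beta(1)$.
\end{lemma}

\begin{proof}
Let $W$ be a maximizer and let $\theta_i$ be the eigenvalues of its integral operator. For $k\ge3$,
\[
t(K_k,W)\le t(C_k,W)=\sum_i\theta_i^k\le\Bigl(\sum_i\theta_i^2\Bigr)^{k/2}=\Bigl(\int W^2\Bigr)^{k/2}\le\beta^{k/2}=t(K_k,T_\beta(1)).
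\]
Since densities are multiplicative over components, equality must hold for some $k\ge3$. Then $W$ has only one nonzero eigenvalue, and $\int W^2=\int W$. So $W$ has rank one and takes values in $\{0,1\}$. It is therefore the indicator of $A\times A$ for a set $A$ of measure $\sqrt\beta$.
\end{proof}

\subsection{Threshold limits}

Limits of threshold graphs were described by Diaconis, Holmes, and Janson \cite{DHJ}. We use the following parametrization. Given a measurable function $f:[0,1]\to[0,1]$, choose a random point with a uniform \textit{position} $x\in[0,1]$ and a \textit{label} that equals $1$ with probability $f(x)$ and $0$ otherwise. In the graphon $W_f$, two points are adjacent exactly when the one with the larger position has label $1$. Integrating out the labels gives
\begin{equation}\label{eqorders}
t(H,W_f)=\sum_{\prec}\int_{\Delta_\prec}\prod_{v\in V_\prec}f(x_v)\dd x .
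\end{equation}
Here $\prec$ ranges over the linear orders of $V(H)$, the set $\Delta_\prec\subseteq[0,1]^{V(H)}$ consists of the vectors ordered according to $\prec$, and $V_\prec$ is the set of vertices with an earlier neighbour. In particular, $t(K_2,W_f)=2\int_0^1xf(x)\dd x$.

For bipartite hosts we also need the graphon $W_f^\circ$, obtained from $W_f$ by deleting all edges between points of label $1$. Its edge density is $2\int xf-(\int f)^2$.

A \textit{word} on an interval is a $\{0,1\}$-valued step function with finitely many steps. Its \textit{blocks} are the maximal intervals on which it is constant, and its \textit{pattern} is the sequence of values on the blocks, read from left to right. If $f$ is a word on $[0,1]$ with pattern $01$, $10$, or $101$, and $W_f$ has edge density $\beta$, then $W_f=T_\beta(q)$ for some $q$.

The measurable functions $[0,1]\to[0,1]$ form a sequentially compact set in the weak$^*$ topology of $L^\infty$. Words are dense in this set, as one sees by taking a fine partition and replacing $f$ on each part by the indicator of an interval with the same integral.

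\begin{lemma}\label{lemlimits}
The map $f\mapsto t(H,W_f)$ is continuous under weak$^*$ convergence. If threshold graphs of growing order converge to $W$, then $W$ is weakly isomorphic to some $W_f$.
\end{lemma}

\begin{proof}
Let $f_k\to f$ in the weak$^*$ sense. The functions $\prod_{v\in V_\prec}f_k(x_v)$ are uniformly bounded, and they converge to $\prod_{v\in V_\prec}f(x_v)$ when tested against products of integrable functions of one variable. Such products span a dense subspace of $L^1$, so we may also test against $\1_{\Delta_\prec}$. Continuity now follows from \eqref{eqorders}.

The sequence of additions that builds a threshold graph $G$ on $n$ vertices defines a word $f$ for which $W_f$ and $W_G$ differ on a set of measure at most $1/n$. A weak$^*$ limit point of these words gives the second assertion.
\end{proof}

\subsection{Compressions}

An \textit{alternating quadruple} in $G$ is a sequence $(u,v,x,x')$ of distinct vertices such that $ux$ and $vx'$ are edges while $vx$ and $ux'$ are not. Their number is
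\[
\alt(G)=\sum_{u\ne v}|N(u)\setminus N[v]|\cdot|N(v)\setminus N[u]| .
\]
By a theorem of Chv\'atal and Hammer \cite{CH}, $G$ is a threshold graph if and only if $\alt(G)=0$.

For distinct vertices $u,v$, the \textit{compression} $u\to v$, due to Kelmans \cite{Kelmans}, replaces the edge $ux$ by $vx$ for every $x\in N(u)\setminus N[v]$. We say that these edges are \textit{moved}. The error term in the next lemma is that of Blekherman and Patel \cite{BP}; we also keep track of the homomorphisms that are gained.

\begin{lemma}\label{lemcompress}
Let $h\ge3$, let $G$ have $n$ vertices, and let $G'$ result from the compression $u\to v$. Put $A=N_G(u)\setminus N_G[v]$ and $B=N_G(v)\setminus N_G[u]$. Let $\nu$ be the number of homomorphisms $H\to G'$ that send exactly one vertex $w$ into $\{u,v\}$, some neighbour of $w$ into $A$, and some neighbour of $w$ into $B$. Then
\[
\hom(H,G')\ge\hom(H,G)+\nu-4h^3|A|n^{h-3}.
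\]
\end{lemma}

\begin{proof}
A homomorphism $\phi:H\to G$ that is not a homomorphism to $G'$ uses an edge $ux$ with $x\in A$. At most $4h^3|A|n^{h-3}$ such maps send two or more vertices into $\{u,v\}$. In each of the others, a unique vertex $w$ is sent into $\{u,v\}$, its image is $u$, and its neighbours are sent into $N_G(u)\setminus\{v\}\subseteq N_{G'}(v)$. Changing the image of $w$ to $v$ gives a homomorphism to $G'$ that is not a homomorphism to $G$, and this operation is injective. The resulting maps send no neighbour of $w$ into $B$, so they are not counted by $\nu$. Finally, no map counted by $\nu$ is a homomorphism to $G$, because in $G$ the vertex $u$ has no neighbour in $B$ and the vertex $v$ has no neighbour in $A$.
\end{proof}

\section{Block exchanges}\label{secexchange}

This section contains the two exchanges and the inequality for independent sets on which the second one depends.

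\subsection{Four consecutive blocks}

\begin{lemma}\label{lemfour}
Let $f:[0,1]\to[0,1]$ be measurable, and suppose that its restriction to an interval $J$ is a word with pattern $1010$. Then there is a function $g$ that equals $f$ outside $J$, is a word with at most three blocks on $J$, and satisfies
\begin{equation}\label{eqexchange}
\int_Jg=\int_Jf,\qquad\int_Jxg=\int_Jxf,\qquad t(H,W_g)\ge t(H,W_f).
\end{equation}
If $H$ has a vertex of degree at least two, the last inequality can be made strict. The non-strict statement also holds with $W^\circ$ in place of $W$.
\end{lemma}

\begin{proof}
Let the blocks have lengths $a_1,a_2,a_3,a_4>0$, and put $\xi=a_1+a_3$, $\zeta=a_2+a_4$, and $\eps=a_2a_3$. For $\eps/\zeta\le z\le\xi$, let $f_z$ equal $f$ outside $J$ and take the values $1,0,1,0$ on consecutive subintervals of $J$ of lengths
\[
\xi-z,\qquad\eps/z,\qquad z,\qquad\zeta-\eps/z .
\]
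Then $f=f_{a_3}$, and $a_3$ is an interior point of the range of $z$. At each endpoint of this range one block vanishes. The integrals $\int_Jf_z=\xi$ and $\int_Jxf_z=\xi\inf J+\xi^2/2+\eps$ do not depend on $z$.

Consider adjacency in $W_{f_z}$ or in $W_{f_z}^\circ$. Whether a point outside $J$ is adjacent to a point in $J$ depends only on the outside point and on the label of the inside point. Whether two points of $J$ with the same label are adjacent depends only on that label. Two points of $J$ with different labels are adjacent exactly when they lie in the second and third blocks.

Classify the maps from $V(H)$ by the sets $A$ and $B$ of vertices sent to points of $J$ with labels $1$ and $0$, respectively. Let $i=i(A,B)$ be the number of vertices of $A$ with a neighbour in $B$, and let $j=j(A,B)$ be the number of vertices of $B$ with a neighbour in $A$. The edges between $A$ and $B$ are preserved exactly when these $i$ vertices lie in the third block and these $j$ vertices lie in the second. The other edges impose no condition on the positions of $A\cup B$. Hence the density of $H$ equals
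\[
\sum_{A,B}c_{A,B}\,\xi^{|A|-i}\zeta^{|B|-j}\eps^{j}z^{i-j},
\]
where the numbers $c_{A,B}\ge0$ do not depend on $z$. This is a convex function of $\log z$, so we may take $g=f_z$ for one of the two endpoints.

Suppose that $w$ has degree $d\ge2$. In $W_{f_z}$ the points of label $1$ form a clique, so the term with $B=\{w\}$ and $A=V(H)\setminus\{w\}$ has $c_{A,B}=1$ and $i-j=d-1\ne0$. The function is then strictly convex in $\log z$, which gives the strict inequality.
\end{proof}

Repeating the exchange lets us simplify an arbitrary function on any interval.

\begin{corollary}\label{corlocal}
For every measurable $f:[0,1]\to[0,1]$ and every interval $J\subseteq[0,1]$, there is a function $g$ that equals $f$ outside $J$, is a word on $J$, and satisfies \eqref{eqexchange}.
\end{corollary}

\begin{proof}
Choose functions $f_k\to f$ in the weak$^*$ sense that equal $f$ outside $J$ and are words on $J$. Apply Lemma~\ref{lemfour} to $f_k$ as long as its pattern on $J$ contains $1010$. Each application lowers the number of blocks, so we reach a function $g_k$ with at most four blocks on $J$. Along a subsequence the pattern of $g_k$ is constant and the block lengths converge. The limit $g$ is a word on $J$, and it satisfies \eqref{eqexchange} by Lemma~\ref{lemlimits}.
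\end{proof}

\subsection{An inequality for independent sets}

For a graph $F$, let $\pi_F(p)$ be the probability that a random subset of $V(F)$, containing each vertex independently with probability $p$, is an independent set. If $F$ has no edges, then $\pi_F=1$.

\begin{proposition}\label{propindep}
For every graph $F$, the function
\[
p\longmapsto\frac{\log\pi_F(p)}{\log(1-p^2)}
\]
is nonincreasing on $(0,1)$. It is strictly decreasing if $F$ has a vertex of degree at least two.
\end{proposition}

The function is constant for matchings, so the denominator is best possible. The statement is modelled on the classical monotonicity of $\log\mathbb P_p(\mathcal A)/\log p$ for increasing events $\mathcal A$ \cite[Section 2.5]{Grimmett}, and it is likewise proved by induction on the number of coordinates. The inductive step needs a one-variable estimate. For $0<p<1$, put
\[
\ell=-\log(1-p),\qquad c=\frac{-2p}{(1-p^2)\log(1-p^2)},\qquad\delta=c\ell-\frac1{1-p},
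\]
and for integers $d\ge1$ and real $z>0$ define
\[
\Psi_d(z)=z-1+cpz\log z-c(1-p+pz)\log(1-p+pz)+dp\delta z .
\]

\begin{lemma}\label{lemscalar}
If $(1-p)^d\le z\le1$, then $\Psi_d(z)\ge0$. The inequality is strict when $d\ge2$.
\end{lemma}

\begin{proof}
Let $g(x)=\int_0^1(1-x)^s\dd s$, so that $g(x)=-x/\log(1-x)$ for $0<x<1$. Then $g(p)=p/\ell$ and $cp=2g(p^2)/(1-p^2)$. The function $g$ is concave, with $g(0)=1$ and $g(p)<1$, and $(1-p^2)^s\le(1+p)(1-p)^s$ for $0\le s\le1$. Therefore
\begin{equation}\label{eqg}
pg(p)+1-p\le g(p^2)\le(1+p)g(p).
\end{equation}
The first inequality gives
\begin{equation}\label{eqdelta}
\frac{p\delta}{\ell}=cp-\frac{g(p)}{1-p}=\frac{2g(p^2)-(1+p)g(p)}{1-p^2}\ge\frac{2-g(p)}{1+p}>\frac1{1+p}.
\end{equation}
In particular, $\delta>0$.

Using $-c(1-p^2)\log(1-p^2)=2p$, we find
\[
\Psi_1(1-p)=-p-cp(1-p)\ell+2p+\bigl(cp(1-p)\ell-p\bigr)=0 .
\]
The derivative
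\[
\Psi_1'(z)=1+p\delta+cp\log\frac{z}{1-p+pz}
\]
is increasing in $z$, and
\[
\Psi_1'(1-p)=1-\frac p{1-p}-cp\log(1-p^2)=1-\frac p{1-p}+\frac{2p^2}{1-p^2}=\frac1{1+p}.
\]
So for $z\ge1-p$ we have $\Psi_1(z)\ge0$, and hence $\Psi_d(z)\ge(d-1)p\delta z$. This proves the lemma in that range.

Now let $(1-p)^d\le z<1-p$. Then $d\ge-(\log z)/\ell$, so
\[
\Psi_d(z)\ge\Theta(z):=\Psi_1(z)-p\delta z\Bigl(1+\frac{\log z}{\ell}\Bigr).
\]
We have $\Theta(1-p)=0$, and $\Theta'(1-p)=1/(1+p)-p\delta/\ell<0$ by \eqref{eqdelta}. For $0<z\le1-p$ we have $z/(1-p+pz)\le1/(1+p)$, while \eqref{eqg} gives $cp^2\le2pg(p)/(1-p)$. Thus
\[
z\Theta''(z)=cp-\frac{cp^2z}{1-p+pz}-\frac{p\delta}{\ell}
\ge\frac{g(p)}{1-p}-\frac{cp^2}{1+p}
\ge\frac{g(p)}{1-p}\Bigl(1-\frac{2p}{1+p}\Bigr)>0 .
\]
It follows that $\Theta'<0$ on $(0,1-p]$, and so $\Theta(z)>0$ for $0<z<1-p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propindep}]
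The derivative of the function in the statement is
\[
\frac{\pi_F'-c\,\pi_F\log\pi_F}{\pi_F\log(1-p^2)},
\]
and the denominator is negative. We show by induction on $|V(F)|$ that the numerator is nonnegative, and that it is positive if $F$ has a vertex of degree at least two. The numerator vanishes if $F$ has no edges.

Otherwise let $u$ be a vertex of maximum degree $d\ge1$, and put
\[
X=\pi_{F-u}(p),\qquad Y=\pi_{F-N[u]}(p),\qquad Z=(1-p)^dY .
\]
Here $Z$ is the probability that the random subset of $V(F)\setminus\{u\}$ is independent and avoids $N(u)$. Hence $\pi_F=(1-p)X+pZ$ and $Z\le X\le Y$. So $z=Z/X$ satisfies $(1-p)^d\le z\le1$.

By induction, $X'\ge cX\log X$ and $Y'\ge cY\log Y$. As $\log Y=\log Z+d\ell$, the second inequality gives
\[
Z'=Z\Bigl(\frac{Y'}Y-\frac d{1-p}\Bigr)\ge cZ\log Z+d\delta Z .
\]
Since $\pi_F'=Z-X+(1-p)X'+pZ'$, we obtain
\[
\pi_F'-c\,\pi_F\log\pi_F\ge Z-X+c\bigl((1-p)X\log X+pZ\log Z-\pi_F\log\pi_F\bigr)+dp\delta Z .
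\]
On substituting $Z=zX$ and $\pi_F=(1-p+pz)X$, the terms containing $\log X$ cancel, and the right side becomes $X\Psi_d(z)$. Lemma~\ref{lemscalar} completes the induction.
\end{proof}

\subsection{Three initial blocks}

\begin{lemma}\label{lemthree}
Suppose that $H$ has a vertex of degree at least two. If the pattern of a word $f$ on $[0,1]$ begins with $010$, then there is a word $g$ with $t(K_2,W_g)=t(K_2,W_f)$ and $t(H,W_g)>t(H,W_f)$.
\end{lemma}

\begin{proof}
Let the first three blocks be $[0,a]$, $[a,z_*]$, and $[z_*,z_1]$. Put $J=[0,z_1]$ and $z_0=\sqrt{z_*^2-a^2}$, so that $0<z_0<z_*<z_1$. For $z_0\le z\le z_1$, let $p_z=\sqrt{1-z_0^2/z^2}$, and let $f_z$ equal $f$ outside $J$ and equal the indicator of $[p_zz,z]$ on $J$. Then $f=f_{z_*}$. Since $2\int_Jxf_z=z_0^2$, all the graphons $W_{f_z}$ have the same edge density.

Every point outside $J$ is adjacent either to all of $J$ or to none of $J$. Classifying maps by the set $A$ of vertices sent into $J$, we get
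\[
t(H,W_{f_z})=\sum_{A\subseteq V(H)}c_AI_A(z),
\]
where $I_A(z)$ is the measure of the homomorphisms from $H[A]$ into $J$, the numbers $c_A\ge0$ do not depend on $z$, and $c_{V(H)}=1$.

Let $F$ be obtained from $H[A]$ by deleting its isolated vertices. The vertices of $F$ must be sent into $[0,z]$, and the only further condition is that those sent into $[0,p_zz]$ form an independent set. Therefore
\[
I_A(z)=z_1^{|A|-|V(F)|}\,z^{|V(F)|}\,\pi_F(p_z).
\]
Choose $\mu\in(0,1)$ with $z_*=z_0^{1-\mu}z_1^\mu$. Then $0<p_{z_*}<p_{z_1}<1$ and $1-p_{z_*}^2=(1-p_{z_1}^2)^\mu$, so Proposition~\ref{propindep} gives $\pi_F(p_{z_*})\le\pi_F(p_{z_1})^\mu$. Also $\pi_F(p_{z_0})=\pi_F(0)=1$. Hence
\[
I_A(z_*)\le I_A(z_0)^{1-\mu}I_A(z_1)^\mu\le(1-\mu)I_A(z_0)+\mu I_A(z_1),
\]
and the first inequality is strict for $A=V(H)$. Summing over $A$ gives
\[
t(H,W_f)<(1-\mu)\,t(H,W_{f_{z_0}})+\mu\,t(H,W_{f_{z_1}}),
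\]
so one of $f_{z_0}$ and $f_{z_1}$ is the required word.
\end{proof}

\section{Proof of Theorem~\ref{thmmain}}\label{secmain}

Fix $0<\beta<1$. We first show that maximizers are threshold limits. A single compression need not gain any copies of $H$, so the proof begins by creating a clique of linear size that is joined to all alternating quadruples. The rounds that create it are those used in \cite{BP} to reach a threshold graph.

\begin{lemma}\label{lemthreshold}
If $H$ contains an induced path on three vertices, then every maximizer is weakly isomorphic to some $W_f$.
\end{lemma}

\begin{proof}
Let $W$ be a maximizer, and put
\[
\eta=\int_{[0,1]^4}W(x_1,x_3)W(x_2,x_4)\bigl(1-W(x_2,x_3)\bigr)\bigl(1-W(x_1,x_4)\bigr)\dd x .
\]
The expectation of $\alt(G(n,W))$ is $(n)_4\eta$. If $\eta=0$, then almost surely all the graphs $G(n,W)$ are threshold graphs, and we are done by Lemma~\ref{lemlimits}.

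Suppose that $\eta>0$, and fix graphs $G_n$ on $n$ vertices that converge to $W$. Expanding the product shows that $\eta$ is a linear combination of homomorphism densities, so $\alt(G_n)/n^4\to\eta$. Let $n$ be so large that $\alt(G_n)\ge3\eta n^4/4$, and put $k=\floor{\eta n/128}$. We apply compressions to $G_n$ in two stages, moving at most $kn$ edges in each. Moving an edge changes two adjacencies, and each adjacency affects at most $8n^2$ quadruples. Thus every graph $G$ that occurs satisfies
\begin{equation}\label{eqalt}
\alt(G)\ge\tfrac34\eta n^4-32kn^3\ge\tfrac12\eta n^4 .
\end{equation}

Throughout, we maintain a set $U$ such that the current graph $G$ is obtained from $G[U]$ by successively adding isolated and dominating vertices. Let $R$ be the set of added dominating vertices. Initially $U=V(G_n)$ and $R=\emptyset$. The set $R$ is a clique, and the neighbours outside $U$ of any vertex of $U$ are exactly the vertices of $R$. Hence a compression between two vertices of $U$ changes only $G[U]$. Moreover, every alternating quadruple lies in $U$, since each of its vertices has both a neighbour and a non-neighbour in the quadruple. In particular, $U\ne\emptyset$ by \eqref{eqalt}.

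The first stage has $k$ rounds. In each round, choose $v\in U$ and perform the compressions $u\to v$ for all $u\in U\setminus\{v\}$ in turn. Each moved edge raises the degree of $v$, so at most $n$ edges are moved in the round. After the compression $u\to v$ we have $N(u)\subseteq N[v]$. This remains true for the rest of the round, because $N[v]$ only grows and $u$ can gain no neighbour other than $v$. At the end of the round, the vertices of $U\setminus N[v]$ are therefore isolated in $G[U]$. We may thus replace $U$ by $U\cap N(v)$ and add $v$ to $R$. When the stage ends, $|R|=k$.

The second stage consists of $k$ compressions. Before each of them, \eqref{eqalt} provides vertices $u,v$ for which $A=N(u)\setminus N[v]$ and $B=N(v)\setminus N[u]$ satisfy $|A||B|\ge\eta n^2/2$. The vertices $u,v$ and the sets $A,B$ lie in $U$. Perform the compression $u\to v$, which moves at most $n$ edges. Let $w_1ww_2$ be an induced path in $H$. Sending $w$ to $v$, $w_1$ into $A$, $w_2$ into $B$, and all other vertices injectively into $R$ gives a homomorphism to the new graph. So in Lemma~\ref{lemcompress} we have $\nu\ge(k)_{h-3}\,\eta n^2/2$.

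Let $G_n'$ be the final graph. It has as many edges as $G_n$. Summing Lemma~\ref{lemcompress} over all compressions in both stages gives
\[
\hom(H,G_n')-\hom(H,G_n)\ge k\,(k)_{h-3}\,\eta n^2/2-8h^3kn^{h-2}\ge c_0n^h
\]
for all large $n$, where $c_0>0$ depends only on $h$ and $\eta$. A subsequential limit $W'$ of the graphs $G_n'$ has the same edge density as $W$ and satisfies $t(H,W')\ge t(H,W)+c_0$. This contradicts the choice of $W$.
\end{proof}

The two exchanges now identify the maximizers among threshold limits.

\begin{lemma}\label{lemword}
Suppose that $H$ has a vertex of degree at least two and that $W_f$ is a maximizer. Then $f$ is almost everywhere equal to a word with pattern $01$, $10$, or $101$.
\end{lemma}

\begin{proof}
Assume first that $f$ is a word. By Lemma~\ref{lemfour} its pattern does not contain $1010$, and by Lemma~\ref{lemthree} it does not begin with $010$. By Lemma~\ref{lemexist} the edge density is $\beta\in(0,1)$, so $f$ is not constant. The remaining patterns are $01$, $10$, and $101$.

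For general $f$, call an interval $J$ \textit{mixed} if $\int_Jf$ is positive and smaller than the length of $J$. Let $K$ be the set of points $x\in(0,1)$ such that every open interval containing $x$ is mixed. Near each point of $(0,1)\setminus K$, the function $f$ is almost everywhere $0$ or almost everywhere $1$. If $K$ is finite, it follows that $f$ is almost everywhere equal to a word, and we are done.

If $K$ is infinite, partition $[0,1]$ into three intervals, each with a point of $K$ in its interior. All three are mixed. Applying Corollary~\ref{corlocal} to them in turn gives a word $g$ on $[0,1]$ such that $W_g$ is again a maximizer. The integral over each of the three intervals is preserved, so $g$ takes both values on each of them. Then $g$ has at least four blocks, contrary to the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
If $H$ has maximum degree at most one, then $t(H,W)=t(K_2,W)^{|E(H)|}$, and (i) is immediate. Assume that $H$ has a vertex of degree at least two, and let $W$ be a maximizer. If $H$ has no induced path on three vertices, then its components are complete, and Lemma~\ref{lemcliques} applies. Otherwise Lemmas~\ref{lemthreshold} and~\ref{lemword} show that $W$ is weakly isomorphic to $W_f$ for a word $f$ with pattern $01$, $10$, or $101$. Its edge density is $\beta$, so $W_f=T_\beta(q)$ for some $q$. This proves (ii). Since a maximizer exists by Lemma~\ref{lemexist}, (i) follows.
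\end{proof}

\section{Proof of Theorem~\ref{thmfinite}}\label{secfinite}

We need to round a step graphon to a graph with a small relative loss, even when some steps are tiny. The next lemma does this in a form that also serves for bipartite hosts. Put $k=4(h+1)$.

\begin{lemma}\label{lemround}
Let $W$ be a $\{0,1\}$-valued step graphon with at most four steps and edge density $2m/n^2$, where $m>k^2n$. The steps can be replaced by vertex classes, with adjacency inside and between classes prescribed by $W$, so that the resulting graph $G$ has the following properties.
\begin{enumerate}[(a)]
\item It has at most $m$ edges.
\item Any family of steps of total measure $w\ge m/n^2$ receives at most $wn-1$ vertices.
\item One has $\Emb(H,G)\ge(1-hk^2n/m)\,n^ht(H,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n'=(1-k^2n/m)n$, and replace a step of measure $w_i$ by a class of size $n_i=\ceil{w_in'}+h$. Then $n_i\le w_in'+k/4$, so
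\[
2e(G)\le\frac{2m}{n^2}n'^2+2kn'+k^2\le2m-2k^2n+2kn+k^2\le2m .
\]
A family of steps as in (b) receives at most $wn'+k\le wn-k^2+k\le wn-1$ vertices. Finally, $(n_i)_j\ge(w_in')^j$ for $0\le j\le h$. Summing over the edge-preserving assignments of $V(H)$ to the steps gives $\Emb(H,G)\ge n'^ht(H,W)$, and (c) follows from Bernoulli's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfinite}]
Put $\beta=2m/n^2\in(0,1)$. For the upper bound, add isolated vertices until $G$ has exactly $n$ vertices; this does not lower $\hom(H,G)$. Then Theorem~\ref{thmmain} gives
\[
\hom(H,G)=n^ht(H,W_G)\le n^h\cM^T_H(\beta).
\]
For the lower bound, take $C_H=hk^2$. There is nothing to prove if $m\le k^2n$. Otherwise apply Lemma~\ref{lemround} to an optimal $T_\beta(q)$. The result is a three-step graph with at most $m$ edges, and it has at most $n$ vertices by (b) with $w=1$.
\end{proof}

\section{Proof of Theorem~\ref{thmbip}}\label{secbip}

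In this section $H$ is bipartite and has no isolated vertices. For bipartite hosts the four-block exchange alone gives the upper bound.

\begin{lemma}\label{lembipupper}
If $G$ is bipartite with $n$ vertices and $m\ge1$ edges, then $\hom(H,G)\le n^h\cM^L_H(2m/n^2)$.
\end{lemma}

\begin{proof}
Let $X,Y$ be the sides of $G$, and order $Y$ arbitrarily. Form $G^*$ by replacing the neighbourhood of each vertex of $X$ by the initial segment of $Y$ of the same size. Fix a partition of $V(H)$ into independent sets $A,B$ and a map $\psi:A\to X$. The number of extensions of $\psi$ to a homomorphism sending $B$ into $Y$ is
\[
\prod_{v\in B}\Bigl|\bigcap_{u\in N_H(v)}N(\psi(u))\Bigr| .
\]
In $G^*$ each intersection is as large as the smallest of the sets being intersected. Hence $\hom(H,G^*)\ge\hom(H,G)$.

List the vertices of $Y$ in order with label $0$. Insert each vertex of $X$, with label $1$, after its last neighbour in $G^*$ and before the next vertex of $Y$; isolated vertices of $X$ go at the start. This gives a word $f$ with $W_f^\circ=W_{G^*}$, up to relabelling. Apply Lemma~\ref{lemfour} for $W^\circ$ until the pattern does not contain $1010$. The edge density is unchanged, and the density of $H$ does not decrease.

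The final word has pattern $0101$, if we allow empty blocks. Two points with different labels are then adjacent unless they lie in the second and third blocks. This is a graphon $L(x,p,p')$ whose marked points are the first and fourth blocks.
\end{proof}

We next compute the sparse limit of $\cM^L_H$.

\begin{lemma}\label{lembipsparse}
As $\gamma\to0$, one has $\cM^L_H(2\gamma)=(C_L(H)+o(1))\gamma^{\tau(H)}$.
\end{lemma}

\begin{proof}
Let $L=L(x,p,p')$ have edge density $2\gamma$. Put $\rho=p+p'-pp'$ and $\theta=p/(p+p')$, so that $\gamma=x(1-x)\rho$. Let $F$ be a component of $H$ with colour classes $A,B$ and $\tau=\tau(F)$. Let $\Pi(p,p')$ be the probability that a random set, containing the vertices of $A$ with probability $p$ and those of $B$ with probability $p'$ independently, is a vertex cover of $F$. There are two ways to assign $A$ and $B$ to the sides of $L$, so
\begin{equation}\label{eqbip}
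\frac{t(F,L)}{\gamma^\tau}=x^{|A|-\tau}(1-x)^{|B|-\tau}\,\frac{\Pi(p,p')}{\rho^\tau}+x^{|B|-\tau}(1-x)^{|A|-\tau}\,\frac{\Pi(p',p)}{\rho^\tau}.
\end{equation}
The exponents are nonnegative, as $A$ and $B$ are vertex covers. By K\"onig's theorem $F$ has a matching with $\tau$ edges, so both fractions on the right are at most $1$. Moreover, $p,p'\le\rho$ and $p+p'=\rho(1+O(\rho))$. Separating the minimum covers from the larger ones gives $\Pi(p,p')=\rho^\tau(Q_F(\theta)+O(\rho))$, and similarly with $p,p'$ exchanged and $1-\theta$ in place of $\theta$. Hence, uniformly in the parameters,
\begin{equation}\label{eqbiplimit}
t(F,L)/\gamma^\tau=R_F(x,\theta)+O_F(\rho).
\end{equation}

For fixed $x\in(0,1)$ and $\theta\in[0,1]$, every small $\gamma$ is realized by suitable $p,p'$, and $\rho\to0$ as $\gamma\to0$. Multiplying \eqref{eqbiplimit} over the components and using the continuity of $R_F$ gives the lower bound.

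For the upper bound, take any sequence of such graphons with $\gamma\to0$. By symmetry assume $x\le1/2$, and pass to a subsequence on which $\rho$ converges. If $\rho\to0$, then \eqref{eqbiplimit} gives $\limsup t(H,L)/\gamma^{\tau(H)}\le C_L(H)$. Otherwise $x\to0$, and by \eqref{eqbip},
\[
\limsup t(F,L)/\gamma^\tau\le\1_{\{|A|=\tau\}}+\1_{\{|B|=\tau\}}=R_F(0,1).
\]
The equality holds because the only vertex cover contained in a colour class is that class itself. Multiplying over the components again gives the bound $C_L(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbip}]
The upper bound in (i) is Lemma~\ref{lembipupper}. For the lower bound, let $k=4(h+1)$ and $C_H=hk^2$. We may assume $m>k^2n$. Choose an optimal $L(x,p,p')$ with $x\le1/2$. Since $x(1-x)\ge m/n^2$, both sides have measure at least $m/n^2$. Lemma~\ref{lemround} gives a bipartite graph $G$ with at most $m$ edges, with sides of sizes at most $xn-1$ and $(1-x)n-1$, and with the required number of embeddings.

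Put $a=\min\{\ceil{xn},\floor{n/2}\}$. Then $a\ge xn-1$ and $n-a\ge(1-x)n-1$, so $G$ is a subgraph of $K_{a,n-a}$. Also $a(n-a)\ge m$: either $a(n-a)=\floor{n^2/4}$, or $xn\le a\le n/2$ and $a(n-a)\ge x(1-x)n^2$. We can therefore extend $G$ to a spanning subgraph of $K_{a,n-a}$ with exactly $m$ edges. This proves (i).

Part (ii) follows from (i) and Lemma~\ref{lembipsparse} with $\gamma=m/n^2$, since $C_L(H)>0$.
\end{proof}

\section{Examples and concluding remarks}\label{secexamples}

We use the notation \eqref{eqparam} and write $s=r+y$. Note that $1-\sqrt{1-\beta}\le s\le\sqrt\beta$.

\subsection{The whole three-step family is needed}

\begin{proposition}\label{propminimal}
Let $0<\beta<1$ and let $J\subseteq[0,1]$ be an interval of positive length. There is a graph $H$ all of whose maximizers are weakly isomorphic to graphons $T_\beta(q)$ with $q\in J$.
\end{proposition}

\begin{proof}
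Regard $r,s,b$ as functions of $y\in[0,\sqrt\beta]$. From $(1-r)^2=1-\beta+y^2$ we get $r'=-y/(1-r)$ and $s'=-b'=b/(1-r)$. So for positive integers $i,j$, the derivative of $\log(r^is^j)$ has the sign of $br/(sy)-i/j$. The function $br/(sy)$ decreases continuously and strictly from $\infty$ to $0$. Hence $r^is^j$ has a unique maximum point, and we can choose $i,j$ so that the corresponding value of $q$ lies in the interior of $J$.

Let $H_N$ be the disjoint union of $K_{jN}$ and $iN$ copies of $K_{1,N}$. We have
\[
t(K_{jN},T_\beta(q))=s^{jN}+jNbr^{jN-1},\qquad t(K_{1,N},T_\beta(q))=r+ys^N+br^N .
\]
Thus $t(H_N,T_\beta(q))^{1/N}\to r^is^j$ uniformly in $q$. For large $N$, all optimal values of $q$ lie in $J$, and Theorem~\ref{thmmain} completes the proof.
\end{proof}

\subsection{The optimal parameter is not monotone}

Let $H_k$ consist of a triangle, a further vertex $u$ joined to one vertex of the triangle, and $k$ leaves attached to $u$. These graphs belong to the family of examples in \cite{DS}. The next proposition disproves the conjecture from \cite[Section 5]{DS} that the optimal $q$ increases with $\beta$.

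\begin{proposition}\label{propnonmonotone}
For $H=H_{40}$, the optimal values of $q$ tend to $\sqrt{3/5}$ as $\beta\to0$, whereas at $\beta=3/4$ the only optimal value is $q=0$.
\end{proposition}

\begin{proof}
Write $k=40$ and $T=T_\beta(q)$. The density of triangles through any given point is at most $\beta$, with equality for dominating points. Distinguishing the three possible steps for the image of $u$ gives
\begin{equation}\label{eqexample}
r\,t(K_3,T)\le t(H_k,T)\le r\,t(K_3,T)+\beta\bigl(ys^{k+1}+br^{k+1}\bigr),
\end{equation}
with equality on the right when $y=0$. Here $t(K_3,T)=3r^2-2r^3+3ry^2+y^3$. As $\beta\to0$, it follows that
\[
t(H_k,T)=\beta^{5/2}\bigl(q^3(1-q^2)/2+O(\sqrt\beta)\bigr)
\]
uniformly in $q$. The function $q^3(1-q^2)$ has its unique maximum on $[0,1]$ at $\sqrt{3/5}$.

Now let $\beta=3/4$ and write $r=1/2-z$, where $0\le z\le1/2$. Then $y^2=z+z^2$, so $y^2\le3z/2$ and $y^3\le(z+z^2)(1/2+z)$. Therefore
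\[
t(K_3,T)=\tfrac12-\tfrac32z^2-z^3+y^3\le\tfrac12+\tfrac12z,\qquad r\,t(K_3,T)\le\tfrac14-\tfrac14z .
\]
Also
\[
ys^{k+1}+br^{k+1}=(1-r)r^{k+1}+y(s^{k+1}-r^{k+1})\le2^{-k-2}+(k+1)y^2s^k .
\]
Substituting in \eqref{eqexample} gives
\[
t(H_k,T)\le t(H_k,T_{3/4}(0))-z\Bigl(\frac14-\frac98(k+1)\Bigl(\frac34\Bigr)^{k/2}\Bigr).
\]
For $k=40$ the expression in the large parentheses exceeds $0.1$. So the maximum is attained only at $z=0$, that is, at $q=0$.
\end{proof}

By \cite{GNPV}, the quasi-clique is optimal for $\beta$ close to $1$. Thus, as $\beta$ increases, the maximizer for $H_{40}$ is first a proper three-step graphon, later the quasi-star, and finally the quasi-clique.

\subsection{Bipartite examples}

Let $D_{a,b}$ be the double star with $a,b\ge2$ leaves at its two centres. The centres form its only minimum vertex cover, so $Q_{D_{a,b}}(\theta)=\theta(1-\theta)$ and
\[
C_L(D_{a,b})=\frac14\max_{0\le x\le1}\bigl(x^{a-1}(1-x)^{b-1}+x^{b-1}(1-x)^{a-1}\bigr).
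\]
In particular, $\Mbip(n,m,D_{a,a})=(2^{1-2a}+o(1))m^2n^{2a-2}$ when $m/n\to\infty$ and $m/n^2\to0$.

Suppose instead that every component $F$ of $H$ has a matching saturating a smaller colour class $A$, so that $\tau(F)=|A|$. A minimum cover consists of exactly one end of each edge of this matching, which gives $Q_F\le1$. Hence $R_F(x,\theta)\le x^{|B|-|A|}+(1-x)^{|B|-|A|}\le R_F(0,1)$. It follows that $C_L(H)=2^j$, where $j$ is the number of components with equal colour classes. The graph $K_{t,n-t}$ with $t\sim m/n$ attains this constant in the same range of $m$. So for these graphs the conjecture from \cite{GNPV} holds in the subquadratic range, which sharpens the order estimate in \cite[Theorem 1.7(ii)]{Zeng}. For all other $H$ it fails in that range, by \cite[Theorem 1.7(iii)]{Zeng}.

\subsection{Concluding remarks}

Theorem~\ref{thmmain} reduces the maximization of any homomorphism density at any edge density to the one-variable problem \eqref{eqformula}. Proposition~\ref{propnonmonotone} shows that the solution of this problem can depend on $\beta$ in a way that was not anticipated in \cite{DS}.

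\begin{problem}
As $\beta$ increases, which sequences of phases $q=0$, $0<q<1$, and $q=1$ can occur? Is the number of phase changes bounded independently of $H$?
\end{problem}

For finite graphs, the range $m=O(n)$ remains. There a dominating set contains only boundedly many vertices, so rounding affects the leading term, and Theorems~\ref{thmfinite} and~\ref{thmbip} give no asymptotic formula. In particular, \cite[Problem 7.1]{Zeng} is still open when $m/n$ is bounded.

\end{document}
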